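# Asymptotic Stability & Selection of Nonlinear Modes in 2d Partially $\mathcal{PT}$-Symmetric Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partially $\mathcal{PT}$-symmetric potentials carry continuous families of nonlinear modes, whose stability has been studied mainly through computed spectra. We treat the full nonlinear problem at small power for the two-dimensional cubic Schrödinger equation, focusing or defocusing, with any number of linear modes. Neither power nor energy is conserved. We construct almost conserved substitutes and obtain explicit criteria for boundedness, asymptotic stability and instability. We also prove that the nonlinear Fermi golden rule holds, at every order required, for an open dense set of real potentials. For such a potential with weak gain and loss, every small solution tends to a single nonlinear mode plus radiation. The fundamental branch is then asymptotically stable, and all other branches are unstable arbitrarily close to the linear limit.

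## 1. Introduction

Non-Hermitian operators with parity–time ($\mathcal{PT}$) symmetry can have real spectra [1]. Optical media with balanced gain and loss realize this possibility [2], and their nonlinear waves are the subject of a large literature [3]. A standard model is

$$
i\Psi_t+\Delta\Psi+U(x,y)\Psi+\sigma|\Psi|^2\Psi=0,\qquad \sigma=\pm1, \tag{1}
$$

where $t$ denotes the propagation distance. Yang [4] observed that the partial symmetry $\overline{U(x,y)}=U(-x,y)$ already permits real spectra and soliton families. Dohnal and Siegl [5] proved that such families bifurcate from simple real eigenvalues.

D'Ambroise and Kevrekidis [6] continued all three branches of a four-well potential numerically, for both signs of $\sigma$. They found each branch spectrally stable near its linear limit, and saw indefinite growth from unstable modes at higher power. A Krein signature for $\mathcal{PT}$-symmetric spectral problems was developed in [7]. However, a neutral spectrum does not decide nonlinear stability. Without conservation laws, it is not even clear that small solutions stay small.

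Much more is known for real potentials. Resonance with the continuous spectrum, known as the nonlinear Fermi golden rule [8], drives small solutions to a single mode [9,10]. Cuccagna and Maeda [11] proved this in three dimensions for any number of eigenvalues. In two dimensions, the case of one eigenvalue is treated in [12,13]. The same resonance can destabilize spectrally stable excited states [14,15]. All these results concern Hamiltonian equations, and the theorems with several modes assume that the golden rule coefficients are nonzero. The survey [16, Remark 1.6] notes that genericity of such conditions has been proved only in very special situations. In [11] it is obtained by varying the nonlinearity, under a further nonvanishing assumption.

Our aim is to go beyond both restrictions. Theorem 1 gives a nonlinear stability theory for the non-Hamiltonian equation (1), with no smallness condition on the gain and loss. Theorem 2 verifies all its hypotheses for generic real parts and weak gain and loss, keeping the nonlinearity exactly cubic. To our knowledge, both results are new.

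Section 2 presents the setting and the theorems. Section 3 constructs the modes and their approximate superpositions, adapting the refined profiles of [11]. Section 4 builds the almost conserved quantities, and Section 5 derives the dynamics. Section 6 proves genericity, and Section 7 lists what remains open.

## 2. Model, Linear Limit and Main Results

### The linear problem

Write $\mathbf x=(x,y)$, $Jf(x,y)=\overline{f(-x,y)}$ and $(f,g)=\int fg$, with no conjugation. If $f$ and $g$ are fixed by $J$, then $(f,g)$ is real. The $L^2$ norm is $\|\cdot\|$, and $w=(1+|\mathbf x|^2)^{-2}$.

Let $\mathcal U$ be the real Banach space of continuous $U=JU$ with $e^{|\mathbf x|}U\to0$ at infinity, normed by $\sup e^{|\mathbf x|}|U|$. It contains the potentials of [6]. Put $L=\Delta+U$ and $R(\zeta)=(\zeta-L)^{-1}$.

Fix a radial $V_*\in C_c^\infty$ with $V_*\ge0$, $V_*\not\equiv0$. Let $L_*=\Delta-V_*$, with resolvent $R_*$, and let $Q=U+V_*$. Zero is a regular threshold of $L_*$: if $L_*u=0$ with $u$ bounded, then $|u|^2$ is bounded and subharmonic, which forces $u=0$. We use the following known facts [17–19].

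- The compact operator $wR_*(\zeta)w$ is norm continuous on each closed half-plane $\pm\operatorname{Im}\zeta\ge0$. It is $C^1$ there away from $0$, and it vanishes at infinity.
- $\|e^{itL_*}\|_{L^1\to L^\infty}\lesssim|t|^{-1}$.
- The wave operators for $L_*$ and $\Delta$ are complete.

Set $\mathcal B(\zeta)=1-wR_*(\zeta)Qw^{-1}$, so that $wRw=\mathcal B^{-1}wR_*w$. Our first hypothesis places $U$ strictly inside the unbroken phase.

**(H1)** Off $(-\infty,0]$, the spectrum of $L$ consists of $N\ge1$ algebraically simple eigenvalues $0<\mu_1<\dots<\mu_N$. There are no spectral singularities, that is, $\mathcal B(\zeta\pm i0)$ is invertible for all $\zeta\le0$.

Choose eigenfunctions $\psi_j=J\psi_j$ of norm one. The fundamental mode is $\psi_N$. Simplicity gives $(\psi_j,\psi_j)\neq0$, and we set

$$
\psi_j^\dagger=\psi_j/(\psi_j,\psi_j),\qquad P_c=1-\sum_j\psi_j(\psi_j^\dagger,\cdot).
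$$

By (H1), $wR(\zeta)P_cw$ is bounded on $\operatorname{Im}\zeta\le0$ and is $C^1$ there away from $0$.

### Resonances

For $a\in\mathbb C^N$ and $n\in\mathbb Z^N$, let $a^n=\prod_j a_j^{n_j^+}\bar a_j^{n_j^-}$, a monomial of degree $|n|=\sum|n_j|$. An *index* is an $n$ with $\sum n_j=1$. It is *resonant* if $n\cdot\mu\le0$. For indices, write $n\prec m$ if $n\ne m$ and $a^n$ or $\overline{a^n}$ divides $a^m$.

Among the indices with no resonant predecessor, let $\mathcal R$ be the resonant ones and $\mathcal N$ the others. The unit vectors $e_j$ lie in $\mathcal N$. Every index outside $\mathcal N\cup\mathcal R$ has a predecessor in $\mathcal R$.

For $j<k$, the index $(p+1)e_j-pe_k$ is resonant when $p$ is large. An index of large degree has a large positive and a large negative entry, so it has one of these as a predecessor. Hence $\mathcal N\cup\mathcal R$ is finite.

**(H2)** The numbers $n\cdot\mu$, $n\in\mathcal N\cup\mathcal R$, are distinct and nonzero.

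Start from $\phi_{e_k}=\psi_k$ and $\chi_{j,e_k}=\delta_{jk}\psi_j^\dagger$. For $n\in\mathcal N\cup\mathcal R$ with $|n|\ge3$, define recursively

$$
G_n=\sigma\sum\phi_p\bar\phi_q\phi_l,\qquad
K_{jn}=\sigma\sum\big(2\bar\phi_p\phi_q\chi_{jl}-\bar\phi_p\bar\chi_{jq}\bar\phi_l\big). \tag{2}
$$

The sums run over indices with $a^n=a^p\,\overline{a^q}\,a^l$. For $n\in\mathcal N$, the recursion continues with $\phi_n=R(n\cdot\mu)G_n$ and $\chi_{jn}=R(n\cdot\mu)K_{jn}$. Finally, set

$$
\Gamma_{jm}=\operatorname{Im}\big(K_{jm},R(m\cdot\mu-i0)G_m\big),\qquad m\in\mathcal R. \tag{3}
$$

We call $c\in\mathbb R^N$ **dissipative** if $\sum_jc_j\Gamma_{jm}>0$ for every $m\in\mathcal R$.

### Results

Let $\Phi_k(\alpha)=\alpha\psi_k+O(|\alpha|^3)$, $\alpha\in\mathbb C$, be the $k$th branch of nonlinear modes (Section 3). Equation (1) is locally well posed in $C_tL^2\cap L^4_{t,\mathbf x}$, and a solution continues while its $L^4_{t,\mathbf x}$ norm is finite [20]. Orbital stability is meant in $L^2$, modulo phase, for $t\ge0$.

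**Theorem 1.** *Let $U\in\mathcal U$ satisfy (H1) and (H2), let $\sigma=\pm1$, and let $c$ be dissipative. There is $\varepsilon_1>0$ with the following properties.*

*(i) A solution whose norm never exceeds $\varepsilon_1$ exists for all $t\ge0$. For some $k$, some $\eta_+\in L^2$ and some $a_k(t)$ whose modulus converges (possibly to zero),*

$$
\big\|\Psi(t)-\Phi_k(a_k(t))-e^{it\Delta}\eta_+\big\|\to0\qquad(t\to\infty). \tag{4}
$$

*(ii) If all $c_j>0$, then all sufficiently small $L^2$ data satisfy $\sup_{t\ge0}\|\Psi(t)\|\lesssim\|\Psi(0)\|$ and (4).*

*(iii) If $c_k=0$ and $c_j>0$ for $j\ne k$, the conclusion of (ii) holds. Moreover, each sufficiently small nonzero $\Phi_k(\alpha)$ is orbitally stable, and nearby solutions satisfy (4) with the same $k$.*

*(iv) If $c_k=0$ and some $c_l<0$, each sufficiently small nonzero $\Phi_k(\alpha)$ is orbitally unstable. There are data arbitrarily close to it whose solutions either exceed the norm $\varepsilon_1$ or tend, in the sense of (4), to a nonzero mode of a branch $j$ with $c_j<0$.*

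Let $\mathcal V$ be the set of real potentials in $\mathcal U$ for which $L$ has a positive eigenvalue.

**Theorem 2.** *There is an open dense set $\mathcal G\subset\mathcal V$ with the following property. For $V\in\mathcal G$, every $U\in\mathcal U$ sufficiently close to $V$ satisfies (H1) and (H2), and for both signs of $\sigma$:*

- *all sufficiently small solutions remain small and satisfy (4);*
- *the small modes of branch $N$ are stable in the sense of Theorem 1(iii);*
- *the small modes of each branch $k<N$ are unstable, and there are data arbitrarily close to them whose solutions converge to a branch $j>k$.*

*In particular, this holds for $U=V+i\beta W$, with any real profile $W$ such that $iW\in\mathcal U$, and $|\beta|<\beta_0(V,W)$.*

For $N=2$, the set $\mathcal R$ has one element $m$. Theorem 1 then says that branch $k$ is stable if $\Gamma_{jm}>0$ and unstable if $\Gamma_{jm}<0$, where $j\ne k$.

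For $N=1$, the set $\mathcal R$ is empty, so (H1) alone gives asymptotic stability. This includes arbitrarily strong gain and loss. Take $U=V(|\mathbf x|)+\beta(y+ix)v(|\mathbf x|)\in\mathcal U$, where the real well $V$ satisfies (H1) with $N=1$. For fixed $\zeta\ne\mu_1$, the complex $\beta$ for which $\mathcal B(\zeta)$ is not invertible form a discrete set, by the analytic Fredholm theorem. This set omits $0$ and, by rotation of the plane, is invariant under $\beta\mapsto e^{i\theta}\beta$. It is therefore empty, and (H1) holds for every real $\beta$.

### Linear estimates

Let $\|\eta\|_{\mathcal S}=\|\eta\|_{L^\infty L^2}+\|\eta\|_{L^4L^4}+\|w\eta\|_{L^2L^2}$ on $[0,T]$. Constants do not depend on $T$.

**Lemma 1.** *Assume (H1).*

*(a) If $\dot\eta=i(L\eta+P_c(F_1+F_2))$ and $\eta(0)=P_c\eta(0)$, then*

$$
\|\eta\|_{\mathcal S}\lesssim\|\eta(0)\|+\|w^{-1}F_1\|_{L^2L^2}+\|F_2\|_{L^{4/3}L^{4/3}}.
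$$

*(b) Fix $\omega<0$ and $G\in wL^2$. If $\dot b=i\omega b+f$, $\dot\eta=i(L\eta+bP_cG)$ and $\eta(0)=0$, then*

$$
\|w(\eta-bR(\omega-i0)P_cG)\|_{L^2L^2}\lesssim|b(0)|+\|f\|_{L^2}.
$$

*Proof.* We follow the method of [13,21]. The analogue of (a) for $L_*$ follows from the facts above, by the Strichartz and Kato smoothing estimates, Plancherel's theorem and the Christ–Kiselev lemma.

Let $\eta_*$ solve the $L_*$ equation with the same data and forcing. Then $\eta-P_c\eta_*$ solves the $L$ equation with zero data and forcing $P_cQ\eta_*$. Take the transform $\int_0^\infty e^{-i\zeta t}(\cdot)\,dt$. The bound on $wRP_cw$ and the Paley–Wiener theorem give $\|w\eta\|_{L^2L^2}\lesssim\|w\eta_*\|_{L^2L^2}$. Treating $Q\eta$ as a forcing for $L_*$ proves (a).

In (b), extend $f$ by zero beyond $T$. The transform of the difference is

$$
(b(0)+\hat f(\zeta))\,\frac{R(\zeta)-R(\omega-i0)}{i(\zeta-\omega)}P_cG .
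$$

The difference quotient applied to $P_cG$ is $O((1+|\zeta|)^{-1})$ in $w^{-1}L^2$. The same theorem gives (b). ∎

## 3. Existence: Nonlinear Modes and Their Superpositions

Put $\rho_j=|a_j|^2$ and $r(a)=\sum_{m\in\mathcal R}|a^m|$. All functions of $a$ constructed below are convergent power series in $(a,\bar a)$. Each monomial is a monomial in $\rho$ times a unique $a^n$, and we call $n$ its *harmonic*. A series has *charge* $k$ if $\sum n_j=k$ for all its harmonics. It is *symmetric* if its coefficients are fixed by $J$. For scalars this means real coefficients, and for operators it means coefficients commuting with $J$.

Let $\mathfrak J$ be the ideal generated by $a^m$ and $\overline{a^m}$, $m\in\mathcal R$. Let $\mathfrak J'$ be generated by their products with quadratic monomials, so that its elements are $O(|a|^2r)$. The definitions give two facts, together with their conjugates.

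- A series of charge 1 with no harmonics in $\mathcal N$ equals, modulo $\mathfrak J'$, a combination of the $a^m$, $m\in\mathcal R$, with constant coefficients.
- The monomial $a^n$ does not occur in $\mathfrak J$ for $n\in\mathcal N$, nor in $\mathfrak J'$ for $n\in\mathcal N\cup\mathcal R$.

Given real frequencies $\varpi(\rho)$, let $\mathcal D$ multiply the harmonic $n$ by $n\cdot\varpi$. Thus $i\mathcal D$ is differentiation along $\dot a_j=i\varpi_ja_j$. Let $X=wH^2$, which is an algebra.

**Lemma 2.** *There are real $\varpi(\rho)=\mu+O(\rho)$ and a symmetric $X$-valued series $\Phi(a)=\sum_{n\in\mathcal N}a^n\phi_n(\rho)$, with $\phi_n(0)=\phi_n$, such that*

$$
E:=L\Phi+\sigma|\Phi|^2\Phi-\mathcal D\Phi\equiv\sum_{m\in\mathcal R}a^mG_m\pmod{\mathfrak J'}. \tag{5}
$$

*Proof.* Require the harmonics of $E$ in $\mathcal N$ to vanish, with $(\psi_j^\dagger,\phi_{e_j}(\rho))=1$. After division by $a^n$, this is a finite polynomial system for real $\varpi$ and $J$-invariant $\phi_n(\rho)$, with parameter $\rho$. It takes values in the $J$-invariant part of $wL^2$. At $\rho=0$ it is solved by (2).

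The linearization there is triangular with respect to $|n|$. For $|n|\ge3$ the diagonal block is $n\cdot\mu-L$. For $n=e_j$ it is $(f,\nu)\mapsto(\mu_j-L)f+\nu\psi_j$, with $(\psi_j^\dagger,f)=0$ and $\nu\in\mathbb R$. These blocks are invertible by (H1) and (H2), so the analytic implicit function theorem applies. For $m\in\mathcal R$, the coefficient of $a^m$ in $E$ is $G_m$. ∎

Each resonant monomial involves at least two amplitudes, so $E(\alpha e_k)=0$. Hence $\Phi_k(\alpha):=\Phi(\alpha e_k)$ gives an exact solution $e^{i\varpi_kt}\Phi_k(\alpha)$. These are the branches of [4–6].

Since $(\psi_j^\dagger,\Phi(a))=a_j+O(|a|^3)$, every small $\Psi\in L^2$ has a unique small decomposition

$$
\Psi=\Phi(a)+\eta,\qquad \eta=P_c\eta,\qquad |a|+\|\eta\|\asymp\|\Psi\|.
$$

Write $\dot a_j=i\varpi_ja_j+Y_j$. Then (1) becomes

$$
\dot\eta+d\Phi\cdot Y=i\,(L\eta+E+B\eta+N_2), \tag{6}
$$

where

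$$
B\eta=\sigma(2|\Phi|^2\eta+\Phi^2\bar\eta),\qquad N_2=\sigma(2\Phi|\eta|^2+\bar\Phi\eta^2+|\eta|^2\eta).
$$

Pairing (6) with the $\psi_j^\dagger$ determines $Y$:

$$
Y_j=i\sum_{m\in\mathcal R}a^m(\psi_j^\dagger,G_m)+O\Big(|a|^2(r+\|w\eta\|)+\sum_k|(\psi_k^\dagger,N_2)|\Big). \tag{7}
$$

Put $s=r+\|w\eta\|+\|\eta\|_{L^4}^2$. For $f\in X$, Hölder's inequality gives

$$
|(f,N_2)|\lesssim\|f\|_X\,\|w\eta\|\,s. \tag{8}
$$

In particular $|Y|\lesssim s$.

## 4. Stability of the Nonlinear Modes: Almost Conserved Powers

We now correct each $\rho_j$ so that its derivative is quadratic in $s$. One amplitude may never decay, so the correction must be exact to all orders in $\rho$.

**Lemma 3.** *There are gauge-invariant real-analytic functionals*

$$
I_j=\rho_j+O(|a|r+|a|^3\|w\eta\|) \tag{9}
$$

*near $0\in L^2$ such that, along solutions with $\|\Psi\|\le\varepsilon\ll1$,*

$$
\dot I_j=\operatorname{Re}\,i\sum_{m\in\mathcal R}\overline{a^m}\Big[(\kappa_{jm},\eta)+\sum_{m'\in\mathcal R}d_{jmm'}a^{m'}\Big]+O(\varepsilon s^2). \tag{10}
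$$

*The constants $d_{jmm'}$ are real, $\kappa_{jm}\in wL^2$, and*

$$
\operatorname{Im}\big(\kappa_{jm},R(m\cdot\mu-i0)P_cG_m\big)=2\Gamma_{jm}. \tag{11}
$$

*Proof. Step 1: an enlarged radiation variable.* Let $b_m=a^m$ for $m\in\mathcal R$, and $\xi=(\eta,b)$. Extend the bilinear pairing to such vectors, and let $J$ conjugate $b$. By (5), $E$ is a linear combination of $b$ and $\bar b$ whose coefficients are symmetric series. We also have

$$
P_c\,d\Phi=O(|a|^2),\qquad \dot b_m=i(m\cdot\varpi)b_m+d(a^m)\cdot Y,\qquad d(a^m)=O(|a|^2).
$$

Up to terms containing $N_2$, equation (6) therefore gives

$$
\dot\xi=i\big(\mathcal L\xi+B_0(a)\xi+B_2(a)\bar\xi\big),\qquad \dot\rho_j=\operatorname{Re}\,i(h_j(a),\xi),
$$

where

$$
\mathcal L(\eta,b)=\Big(L\eta+\sum_mb_mP_cG_m,\ \big((m\cdot\mu)b_m\big)_m\Big).
$$

The operators $B_0$ and $B_2$ map $w^{-1}L^2\times\mathbb C^{\mathcal R}$ to $wL^2\times\mathbb C^{\mathcal R}$. They are $O(|a|^2)$, with charges $0$ and $2$. The series $h_j$ has charge $-1$, and its function component is $O(|a|^3)$. All three are symmetric, because $Y/i$ is obtained by solving a linear system with symmetric coefficients.

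*Step 2: the correction.* Seek $I_j=\rho_j+\operatorname{Re}(g_j(a),\xi)$, with

$$
g_j=\sum_{n\in\mathcal N}\overline{a^n}\,g_{jn}(\rho),\qquad g_{jn}=Jg_{jn}\in P_cX\times\mathbb C^{\mathcal R}.
$$

Since $g_j$ is $H^2$-valued, we may differentiate along $L^2$ solutions. With $\top$ denoting the bilinear transpose,

$$
\dot I_j=\operatorname{Re}\,i(k_j,\xi)+\operatorname{Re}(dg_j\cdot Y,\xi)+\text{terms containing }N_2, \tag{12}
$$

$$
k_j=h_j+\mathcal Dg_j+\mathcal L^\top g_j+B_0^\top g_j-\overline{B_2^\top g_j}.
$$

Function components are projected by $P_c$, which does not affect the pairing with $\eta$.

Require that $k_j$ have no harmonic $-n$ with $n\in\mathcal N$. This is a finite real-linear system for the $g_{jn}$, analytic in $\rho$. At $\rho=0$ it is triangular, with diagonal blocks $\mathcal L^\top-n\cdot\mu$. These are invertible, because $n\cdot\mu>0$, while $L|_{\operatorname{Ran}P_c}$ has spectrum $(-\infty,0]$ and every $m\cdot\mu$ is negative.

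A Neumann series solves the system for small $\rho$. The function component of $g_{j,e_k}(0)$ vanishes, which gives (9). By construction,

$$
k_j\equiv\sum_{m\in\mathcal R}\overline{a^m}\,k_{jm}\pmod{\mathfrak J'},\qquad Jk_{jm}=k_{jm}.
$$

Let $\kappa_{jm}$ be the function component of $k_{jm}$. The other components are real. By (7), the second term in (12) is also a sum $\operatorname{Re}\,i\sum(\text{real constant})\,\overline{a^m}a^{m'}$, up to $O(\varepsilon s^2)$. By (8), the terms containing $N_2$ are $O(\varepsilon s^2)$. This proves (10).

*Step 3: the coefficients.* Fix $j$. Define $\chi(a)$ by $dI_j(\Phi(a))v=2\operatorname{Re}(\chi(a),v)$ for all $v\in L^2$. It is a symmetric $X$-valued series of charge $-1$, and $\chi=\bar a_j\psi_j^\dagger+O(|a|^3)$.

Regard $\dot I_j$ as the functional $Z(\Psi)=dI_j(\Psi)[i(L\Psi+\sigma|\Psi|^2\Psi)]$ on $H^2$. At $\Psi=\Phi(a)$ the vector field equals $i\mathcal D\Phi+iE$. Differentiating $Z$ there gives

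$$
dZ\,v=2\operatorname{Re}\,i(E^\dagger,v)+d^2I_j[iE,v], \tag{13}
$$

$$
E^\dagger=\mathcal D\chi+L\chi+\sigma\big(2|\Phi|^2\chi-\bar\Phi^2\bar\chi\big).
$$

By (12), $Z|_{\eta=0}$ lies in $\mathfrak J^2$, and the part of $Z$ linear in $\eta$ lies in $\mathfrak J$. So $dZ\,v\in\mathfrak J$ for each $v$. Since $E\in\mathfrak J$, applying (13) to $v$ and $iv$ shows that $E^\dagger$ contains no monomial $\overline{a^n}$ with $n\in\mathcal N$.

These conditions are exactly the second recursion in (2). By induction, the coefficient of $\overline{a^n}$ in $\chi$ is $\chi_{jn}$. For $m\in\mathcal R$, the coefficient of $\overline{a^m}$ in $E^\dagger$ is then $K_{jm}+(L-m\cdot\mu)f_m$, where $f_m=Jf_m\in X$ is the corresponding coefficient of $\chi$.

Now take $v=P_cv$, a variation that leaves $a$ fixed. By (12),

$$
dZ\,v\equiv\operatorname{Re}\,i\sum_m\overline{a^m}(\kappa_{jm},v)\pmod{\mathfrak J'}.
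$$

Also $d^2I_j(0)[\cdot,v]=0$ and $I_j$ is even, so the last term of (13) lies in $\mathfrak J'$. Therefore

$$
\kappa_{jm}=2P_c\big(K_{jm}+(L-m\cdot\mu)f_m\big).
$$

Pair this with $R(m\cdot\mu-i0)P_cG_m$. The $f_m$ term contributes $-2(f_m,P_cG_m)$, which is real. Removing $P_c$ from the $K_{jm}$ term also changes it by a real number. This proves (11). ∎

**Lemma 4.** *Suppose $\|\Psi\|_{L^\infty L^2}+\|\eta\|_{L^4L^4}\le\varepsilon\ll1$ on $[0,T]$. Put $D=r(a(0))+\|\eta(0)\|$ and $S=\|r\|_{L^2(0,T)}$. Then*

$$
\|\eta\|_{\mathcal S}+\|s\|_{L^2}+\sup_{[0,T]}r\lesssim D+S, \tag{14}
$$

$$
I_j(T)-I_j(0)=-2\sum_{m\in\mathcal R}\Gamma_{jm}\int_0^T|a^m|^2dt+O(D^2+DS+\varepsilon S^2). \tag{15}
$$

*Proof.* Apply $P_c$ to (6). The forcing is $P_c(\sum a^mG_m+F_1+F_2)$, where $F_2=\sigma|\eta|^2\eta$ and $\|w^{-1}F_1\|\lesssim\varepsilon s$. Moreover,

$$
\|F_2\|_{L^{4/3}L^{4/3}}\le\varepsilon^2\|\eta\|_{\mathcal S},\qquad \|s\|_{L^2}\lesssim S+\|\eta\|_{\mathcal S}.
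$$

Lemma 1(a) gives the first two bounds in (14). Next,

$$
\dot b_m=i(m\cdot\mu)b_m+O(\varepsilon^2s), \tag{16}
$$

so $\sup r^2\lesssim D^2+\varepsilon^2S^2$. This completes (14).

Both parts of Lemma 1, together with (16), now give

$$
\Big\|w\Big(\eta-\sum_ma^mR(m\cdot\mu-i0)P_cG_m\Big)\Big\|_{L^2L^2}\lesssim D+\varepsilon S.
$$

Insert this in (10) and integrate. For $m\ne m'$, (H2) and (16) allow an integration by parts, which yields $\int_0^T\overline{a^m}a^{m'}dt=O(D^2+\varepsilon^2S^2)$. The terms with $d_{jmm}$ vanish because $d_{jmm}$ is real. The remaining diagonal terms are given by (11). ∎

## 5. Dynamics of Small Solutions

We now prove Theorem 1. Since $c$ is dissipative, we can fix $\varepsilon$ so small that (15) and Young's inequality give

$$
c\cdot I(T)+c_0S^2\le c\cdot I(0)+CD^2,\qquad c_0>0. \tag{17}
$$

**(i) Relaxation.** Suppose $\|\Psi\|\le\varepsilon_1\ll\varepsilon$. While Lemma 4 applies, (17) gives $S\lesssim\varepsilon_1$, and (14) gives $\|\eta\|_{L^4L^4}\lesssim\varepsilon_1$. By continuity the lemma applies throughout. The solution is therefore global, and $s\in L^2(0,\infty)$.

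Write the equation for $\eta$ as $\dot\eta=i(L_*\eta+F)$. Then $F\in L^2_t(wL^2)+L^{4/3}_{t,\mathbf x}$. The dual smoothing and Strichartz estimates show that $e^{-itL_*}\eta$ converges in $L^2$. Completeness of the wave operators gives $\eta-e^{it\Delta}\eta_+\to0$, and hence $\|w\eta\|\to0$.

By (16), each $|a^m|^2$ and its derivative are integrable, so $r\to0$. By (10), each $I_j$ converges. By (9), $\rho_j$ has the same limit. For each pair $j\ne k$, some element of $\mathcal R$ is supported in $\{j,k\}$. Thus at most one $\rho_j(\infty)$ is nonzero, which proves (4).

**(ii) Boundedness.** By (9), $I_j-\rho_j=O(\|\Psi\|^4)$. If all $c_j>0$, then (17) and (14) give

$$
\|\Psi(T)\|^2\lesssim\|\Psi(0)\|^2+\|\Psi(T)\|^4
$$

as long as the norm stays below $\varepsilon_1$. A continuity argument finishes the proof.

**(iii) Stability.** Increasing $c_k$ slightly gives a positive dissipative vector, so (ii) applies. Let the data lie at distance $d$ from $\Phi_k(\alpha)$. Then $D\lesssim d$, and $c\cdot I(0)=O(d)$ because $c_k=0$.

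Let $T\to\infty$ in (17). Since $c\cdot I(\infty)=c\cdot\rho(\infty)\ge0$, we obtain $S^2\lesssim d$. Now (14), (10) and (9) give, uniformly in $t$,

$$
\|\eta(t)\|+\sum_j|\rho_j(t)-\rho_j(0)|\lesssim d^{1/2}.
$$

This is orbital stability. For small $d$ it also shows $\rho_k(\infty)>0$.

**(iv) Instability.** By gauge invariance take $\alpha>0$. Consider the data $\Phi(\alpha e_k\pm\delta e_l)$ with $0<\delta\le\alpha$. They satisfy $D\lesssim\alpha^2\delta$.

By (9), $c\cdot I(0)=c_l\delta^2+f(\alpha,\pm\delta)$. Here $f$ is analytic, vanishes to fourth order at the origin, and vanishes at $\delta=0$. Hence $f(\alpha,\delta)+f(\alpha,-\delta)=O(\alpha^2\delta^2)$. For one of the two signs, and small $\alpha$,

$$
c\cdot I(0)+CD^2\le(c_l+C'\alpha^2)\delta^2<0.
$$

If this solution stays below $\varepsilon_1$, then (i) and (17) give $c\cdot\rho(\infty)<0$. It thus tends to a nonzero mode with $c_j<0$, and $a_k\to0$. In either case it leaves a neighborhood of the original orbit that is independent of $\delta$. ∎

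## 6. Weak Gain and Loss: Generic Selection of the Fundamental Mode

### Reduction to real potentials

For real $U$ we have $\psi_j^\dagger=\bar\psi_j$. Induction in (2), after symmetrizing in $p$ and $l$, gives $\chi_{jn}=n_j\bar\phi_n$ and $K_{jn}=n_j\bar G_n$. Hence

$$
\Gamma_{jm}=m_j\gamma_m,\qquad \gamma_m=\operatorname{Im}\big(\bar G_m,R(m\cdot\mu-i0)G_m\big)\ge0. \tag{18}
$$

The $\gamma_m$ are the usual golden rule coefficients. They do not depend on the sign of $\sigma$.

Let $\mathcal G$ consist of the $V\in\mathcal V$ satisfying (H1), (H2) and $\gamma_m>0$ for all $m\in\mathcal R$. For such $V$ and each $k$, the vector $c_j=\mu_k-\mu_j$ is dissipative, since

$$
\sum_jc_j\Gamma_{jm}=(\mu_k-m\cdot\mu)\gamma_m>0.
$$

These properties persist under small perturbations in $\mathcal U$. Indeed, $\mathcal B^{-1}$ is uniformly bounded outside small discs around the $\mu_j$. Each disc keeps one simple eigenvalue, which is real by symmetry. Under (H2), the sets $\mathcal N$ and $\mathcal R$ are locally constant, and the $\Gamma_{jm}$ are continuous.

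So $\mathcal G$ is open, and parts (iii) and (iv) of Theorem 1 give the conclusions of Theorem 2. It remains to prove that $\mathcal G$ is dense.

### Density of (H1) and (H2)

Start with $V\in\mathcal V\cap C_c^\infty$; such potentials are dense. All perturbations below are real, smooth, compactly supported and even in $x$.

For real $V$, the operator $\mathcal B(\zeta\pm i0)$ is invertible when $\zeta<0$ [17]. Replacing $Q$ by $\tau Q$, with a suitable $\tau$ near $1$, makes $\mathcal B(0)$ invertible, since $1-\mathcal B(0)$ is compact. The number of eigenvalues, counted with multiplicity, is then finite and locally constant.

Suppose an eigenvalue is multiple, and choose two orthonormal real eigenfunctions of definite parity in $x$. Their squares differ, by unique continuation. A perturbation not orthogonal to the difference splits the eigenvalue at first order. Repeating this gives (H1).

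Condition (H2) asks that finitely many nontrivial integer combinations $n\cdot\mu$ be nonzero. The first variation of such a combination is $\int\delta V\sum n_j|\psi_j|^2$. Separation of variables outside $\operatorname{supp}V$ shows that

$$
\int_{|\mathbf x|=\ell}|\psi_j|^2=\exp\big(-2\sqrt{\mu_j}\,\ell+o(\ell)\big)\qquad(\ell\to\infty).
$$

The even functions $|\psi_j|^2$ are therefore linearly independent, and (H2) can be arranged as well.

### Density of the golden rule

Each condition $\gamma_m>0$ is open, so the next lemma completes the proof of Theorem 2. The strategy of following an analytic path to a computable configuration is familiar in generic spectral theory; see, for example, [22]. Our path changes the linear modes very little, while concentrating the nonlinearity near two points.

**Lemma 5.** *Let $V\in\mathcal V\cap C_c^\infty$ satisfy (H1) and (H2), and let $m\in\mathcal R$. There are potentials in $\mathcal V\cap C_c^\infty$, arbitrarily close to $V$, with $\gamma_m>0$.*

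*Proof.* Rescaling the eigenfunctions multiplies $\gamma_m$ by a positive number, so we take them real. Then $G_m$ is real and has a definite parity $\varsigma=\pm1$ in $x$.

Let $\Theta(\mathbf x,\theta)$ be the distorted plane wave at frequency $\omega=m\cdot\mu$. It solves $L\Theta=\omega\Theta$ and equals a plane wave in direction $\theta$ plus an outgoing wave. The eigenfunction expansion [17] gives

$$
\gamma_m=C\int_{S^1}|(G_m,\Theta(\cdot,\theta))|^2\,d\theta,\qquad C>0. \tag{19}
$$

Fix $\theta$ not parallel to the $y$ axis, and let a prime denote reflection in $x$. The behavior at infinity shows that $\Theta(\mathbf x)+\varsigma\Theta(\mathbf x')\not\equiv0$. The zero sets of the $\psi_j$ are nowhere dense. So we can choose $\mathbf x_0\ne\mathbf x_0'$ with

$$
\Theta(\mathbf x_0)+\varsigma\Theta(\mathbf x_0')\ne0,\qquad \psi_j(\mathbf x_0)\neq0\ \text{ for all }j. \tag{20}
$$

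*Step 1: the path.* Let $h\ge0$ be a nonzero smooth radial function supported in the unit disc. For $0\le\tau\le1$ and small $\epsilon>0$, set

$$
A=1+\tau\epsilon^{-3/4}\Big[h\Big(\frac{\mathbf x-\mathbf x_0}{\epsilon}\Big)+h\Big(\frac{\mathbf x-\mathbf x_0'}{\epsilon}\Big)\Big],\qquad V_\tau=V-\frac{\Delta A}{A}.
$$

The equation $(\zeta-\Delta-V_\tau)(Au)=F/A$ is equivalent to

$$
\mathfrak a_\zeta(u,v):=\int A^2\big(\nabla u\cdot\nabla v+(\zeta-V)uv\big)=(F,v)\quad\text{for all test functions }v. \tag{21}
$$

Put $\|u\|_A^2=\int A^2(|\nabla u|^2+|u|^2)\ge\|u\|_{H^1}^2$, and let $\|\cdot\|_*$ be the dual norm. The function $P=A^2-1\ge0$ satisfies

$$
\|P\|_{L^1}\lesssim\epsilon^{1/2},\qquad \|P\|_{L^{6/5}}\lesssim\epsilon^{1/6}.
$$

*Step 2: uniform linear estimates.* Let $\zeta$ range over a compact subset of the resolvent set of $L=\Delta+V$. Test (21) with $v=R(\zeta)f$, $f\in L^2$, and use $H^2\subset W^{1,12}$. This gives

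$$
\|u\|\lesssim\|F\|_*+\epsilon^{1/12}\|u\|_A.
$$

Testing with $\bar u$ and using $H^1\subset L^{12}$ gives

$$
\|u\|_A^2\lesssim\|F\|_*\|u\|_A+\|u\|^2+\epsilon^{1/6}\|u\|_A^2.
$$

For small $\epsilon$ we conclude, uniformly in $\tau$, that

$$
\|u\|_A\lesssim\|F\|_*. \tag{22}
$$

In particular, the compact set contains no spectrum of $\Delta+V_\tau$. Take it to consist of small circles around the $\mu_j$ and neighborhoods of the $n\cdot\mu$, for $n\in\mathcal N$ with $|n|\ge3$. By continuity in $\tau$, each circle encloses exactly one simple eigenvalue $\mu_j(\tau)$. Shrinking the circles shows that $\mu_j(\tau)\to\mu_j$ uniformly as $\epsilon\to0$.

For $\zeta$ on such a circle,

$$
\mathfrak a_\zeta(\psi_j,v)-(\zeta-\mu_j)(A^2\psi_j,v)=\int P\big(\nabla\psi_j\cdot\nabla v+(\mu_j-V)\psi_jv\big)=O(\epsilon^{1/4}\|v\|_A).
$$

Apply the Riesz projection to $A\psi_j$ and use (22). The result is a real eigenfunction $Au_{e_j}$, with the parity of $\psi_j$, such that

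$$
\|u_{e_j}-\psi_j\|_A\lesssim\epsilon^{1/4}. \tag{23}
$$

The same argument controls the distorted plane wave $A\widetilde\Theta$ of $V_\tau$ at frequency $\zeta=m\cdot\mu(\tau)$. Let $u$ be $\widetilde\Theta$ minus the wave of $V$ at that frequency. Then $u$ is outgoing. It solves (21) with a source supported in the two small discs, of dual norm $O(\epsilon^{1/4})$.

Fix large concentric discs $\Omega\Subset\Omega'$. Test first with $R(\zeta-i0)f$, $f\in L^2(\Omega')$. The boundary term at infinity vanishes because both functions are outgoing. Then test with $\bar u$ times the square of a cutoff. As before, $u=O(\epsilon^{1/4})$ in $L^2(\Omega')$ and in the norm $\|\cdot\|_A$ over $\Omega$. Green's representation also bounds $u$ uniformly outside $\Omega$. The subtracted wave tends to $\Theta$ locally in $C^1$ as $\epsilon\to0$.

*Step 3: analyticity.* Fix a small $\epsilon$. Define $\gamma_m(\tau)$ by (2) and (18), using $V_\tau$ and these $N$ eigenpairs. For $\tau$ near $0$ they are all the eigenpairs of $V_\tau$.

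The potential depends analytically on $\tau\in[0,1]$ and has fixed compact support. By Step 2, the eigenpairs and $G_m$ are analytic in an exponentially weighted space. Between such spaces, the outgoing resolvent is analytic in $(\zeta,\tau)$ near $\zeta<0$, by analytic Fredholm theory and the absence of spectral singularities. Thus $\gamma_m(\tau)$ is real analytic on $[0,1]$.

It suffices to show that $\gamma_m(1)>0$ for some small $\epsilon$. Then $\gamma_m(\tau)$ has finitely many zeros, while $V_\tau\to V$ in $\mathcal U$ as $\tau\to0$.

*Step 4: concentration at $\tau=1$.* Let $D_\epsilon$ be the disc of radius $\epsilon$ about $\mathbf x_0$, and fix $0<d_0<|\mathbf x_0-\mathbf x_0'|/2$. Put

$$
M=\int_{D_\epsilon}A^4\asymp\epsilon^{-1},\qquad \Lambda=\log(d_0/\epsilon),\qquad \lambda=\frac{M\Lambda}{2\pi}.
$$

The probability measure $d\nu=A^4d\mathbf x/M$ on $D_\epsilon$ has density $O(\epsilon^{-2})$. Let $\langle u\rangle$ be the mean of $u$ on $\partial D_\epsilon$. Radial integration and the scale-invariant Poincaré–Sobolev inequality give

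$$
|\langle u\rangle|\lesssim\Lambda^{1/2}\|u\|_{H^1},\qquad \|u-\langle u\rangle\|_{L^4(\nu)}\lesssim\|\nabla u\|. \tag{24}
$$

Write $\phi_n=Au_n$ for the functions (2) of $V_1$. Each has a definite parity, and

$$
\mathfrak a_{n\cdot\mu(1)}(u_n,v)=\sigma\sum\int A^4u_pu_qu_l\,v. \tag{25}
$$

Set $\Pi_n=\prod_j\psi_j(\mathbf x_0)^{|n_j|}\neq0$. Define $C_{e_j}=1$ and $C_n=\sum C_pC_qC_l$, with the sums of (2). These sums are nonempty, so $C_n>0$. We claim that for $n\prec m$ with $|n|=2k+1$, as $\epsilon\to0$,

$$
u_n=(\sigma\lambda)^k\big(C_n\Pi_n+o(1)\big)\ \text{ in }L^4(\nu),\qquad
\|u_n\|_A\lesssim\begin{cases}1,&k=0,\\ \lambda^k\Lambda^{-1/2},&k\ge1.\end{cases} \tag{26}
$$

For $k=0$ this follows from (23) and (24). Let $k\ge1$, and assume the claim in lower degrees. The two discs contribute $O(M\lambda^{k-1}\Lambda^{1/2}\|v\|_{H^1})$ to the right side of (25). Their complement contributes $O(\lambda^{k-1}\|v\|_{H^1})$. So (22) gives the norm bound in (26).

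Next choose $v=1$ on $D_\epsilon$, $v=\Lambda^{-1}\log(d_0/|\mathbf x-\mathbf x_0|)$ for $\epsilon\le|\mathbf x-\mathbf x_0|\le d_0$, and $v=0$ elsewhere. Then $\|Av\|\lesssim\Lambda^{-1}$. The gradient term in (25) equals $2\pi/\Lambda$ times the mean of $u_n$ on the inner circle minus its mean on the outer one. Hence

$$
\frac{2\pi}{\Lambda}\big(\langle u_n\rangle+O(\|u_n\|_A)\big)=\sigma M(\sigma\lambda)^{k-1}\big(C_n\Pi_n+o(1)\big)+O(\lambda^{k-1}).
$$

Together with (24), this proves (26).

Finally, Step 2 and (24) give $\widetilde\Theta\to\Theta(\mathbf x_0)$ in $L^4(\nu)$, and similarly at $\mathbf x_0'$. Let $|m|=2k+1$. For the potential $V_1$ we obtain

$$
(G_m,A\widetilde\Theta)=\sigma\sum\int A^4u_pu_qu_l\widetilde\Theta
=\sigma M(\sigma\lambda)^{k-1}\Big[C_m\Pi_m\big(\Theta(\mathbf x_0)+\varsigma\Theta(\mathbf x_0')\big)+o(1)\Big].
$$

Here the complement of the discs again contributes only $O(\lambda^{k-1})$. By (20), the expression is nonzero for small $\epsilon$. The integrand in (19) is continuous in $\theta$, so $\gamma_m(1)>0$. ∎

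## 7. Conclusions & Future Challenges

We have replaced the missing conservation laws of (1) by the balance law (15). It reduces boundedness and nonlinear stability at small power to sufficient sign conditions on the finitely many numbers (3). For generic real parts and weak gain and loss, these conditions hold. Exactly one branch is then stable near the linear limit, and small beams cannot grow indefinitely. Neutral computed spectra such as those of [6] therefore need not indicate stability.

The results concern small power and provide no convergence rates. We have also not checked the hypotheses for the particular four-well potential of [6] at $\beta=0.1$. The eigenvalues reported there, $\mu\approx(0.286,\,0.487,\,0.785)$, give

$$
\mathcal R=\{(2,0,-1),\ (1,1,-1),\ (3,-2,0),\ (0,3,-2)\}.
$$

Given (H1) and (H2), applying Theorem 1 to that example amounts to evaluating twelve numbers.

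A further question is whether strong gain and loss can reverse the signs in (3) while the spectrum stays real. By Theorem 1(iv), this could destabilize even the fundamental mode at arbitrarily low power. The dynamics at an exceptional point, where (H1) fails, is also left open.
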